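\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\OO}{O}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}

\title[A short proof of stability in the Banach conjecture]{A short proof of stability in the Banach isometric conjecture for planar sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aishwarya and Faifman showed that a convex body is close to an ellipsoid whenever its planar sections through an interior point are close to one another in the Banach--Mazur distance. We give a short proof of this theorem, and of its companions for normed spaces and Finsler surfaces. The topological obstruction is applied to one Fourier coefficient of the support function at a time, and reflections are used to pass from the sections to the body. The exponents improve, and the dependence on the dimension becomes polynomial.
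\end{abstract}

\maketitle

\section{Introduction and results}

The following question goes back to Banach's book of 1932 \cite{Banach}.

\begin{Question}
Fix $k\geq 2$. If a real normed space of dimension greater than $k$ has only one $k$-dimensional subspace up to isometry, is its norm Euclidean?
\end{Question}

Auerbach, Mazur and Ulam \cite{AMU} gave a positive answer for $k=2$, and Gromov \cite{Gromov} for every even $k$. Various odd values of $k$ were treated in \cite{BHJM, IMN}, and a recent preprint of Lu and Yang \cite{LuYang} covers all of them. The stability problem, in which the subspaces are only nearly isometric, was raised by Aishwarya and Faifman \cite{AF}, who solved it for $k=2$. The purpose of this note is to prove their theorems more simply.

\subsection{Results}

Norms are not assumed to be symmetric. We write $\ell_2^n$ for Euclidean space, $B^n$ for its unit ball, and $c$ for positive absolute constants whose value may change from line to line.

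\begin{Definition}
For convex bodies $K,L$ of the same dimension, $d_{BM}(K,L)$ is the infimum of all $\lambda\geq 1$ such that $K\subset TL\subset \lambda K+z$ for some affine map $T$ and some vector $z$. For normed spaces, $d_{BM}$ is defined in the same way from their unit balls, with $T$ linear and $z=0$.
\end{Definition}

The main result is the following.

\begin{Theorem}\label{thm:main}
Let $n\geq 3$, and let $K\subset\R^n$ be a convex body containing $0$ in its interior. If $d_{BM}(K\cap E,K\cap F)<1+\delta$ for any two linear planes $E,F$, then $d_{BM}(K,B^n)<1+cn^8\delta^{1/4}$.
\end{Theorem}

Its linear counterpart has a better exponent.

\begin{Theorem}\label{thm:norm}
Let $V$ be a normed space of dimension $n\geq 3$, and $0<\delta\leq 1$. If $d_{BM}(E,F)<1+\delta$ for any two planes $E,F\subset V$, then $d_{BM}(V,\ell_2^n)<1+cn^2\sqrt\delta$.
\end{Theorem}

Both rest on a statement about surfaces. A \emph{continuous field of convex bodies} on a surface $\Sigma$ assigns to each $x\in\Sigma$ a convex body $K_x\subset T_x\Sigma$, Hausdorff-continuously in local coordinates.

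\begin{Theorem}\label{thm:field}
Let $\Sigma$ be a closed connected surface with $\chi(\Sigma)\neq0$, that is, neither a torus nor a Klein bottle. Let $(K_x)$ be a continuous field of convex bodies on $\Sigma$ with $d_{BM}(K_x,K_y)<1+\delta$ for all $x,y$. Then $d_{BM}(K_x,B^2)<1+c\sqrt\delta$ for all $x$.
\end{Theorem}

\begin{Corollary}\label{cor:finsler}
Let such a surface carry a continuous Finsler metric with $d_{BM}(T_x\Sigma,T_y\Sigma)<1+\delta$ for all $x,y$, where $0<\delta\leq 1$. Then $d_{BM}(T_x\Sigma,\ell_2^2)<1+c\sqrt\delta$ for all $x$.
\end{Corollary}

The second ingredient of Theorem \ref{thm:main} concerns bodies with nearly elliptic sections.

\begin{Theorem}\label{thm:sections}
Let $n\geq 2$, and let $o$ be an interior point of a convex body $K\subset\R^n$. If $d_{BM}(K\cap E,B^2)<1+\epsilon$ for every plane $E$ through $o$, then $d_{BM}(K,B^n)<1+cn^8\sqrt\epsilon$.
\end{Theorem}

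All five statements are due to Aishwarya and Faifman \cite{AF}, who have $n^{2n^2}$ in place of $n^8$, $\delta^{1/6}$ in place of $\delta^{1/4}$, and $\delta^{1/3}$ in place of $\sqrt\delta$. Thus our bounds imply theirs for $\delta\leq1$.

For $\delta>1$, their bounds for convex bodies and symmetric norms are immediate from \eqref{eq:radii} below. For non-symmetric norms, an upper bound on $\delta$ is implicit in \cite{AF}. Indeed, if $a=\max\|x\|/\|{-x}\|$, then any two planes in $V$ are at distance at most $2a^2$ by John's theorem, while $d_{BM}(V,\ell_2^n)\geq a$. So no estimate of order $\delta^{1/3}$ can hold as $\delta\to\infty$.

\subsection{Ideas and plan of the proof}

As in \cite{AMU} and \cite{AF}, a topological argument shows that the sections are nearly ellipses, and a geometric argument then deals with the body. We also follow \cite{AF} in normalizing convex bodies by their ellipsoids of inertia. The one estimate that we need about this normalization is proved in section \ref{sec:prelim}.

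The topological step in \cite{AF} groups approximate isometries into clusters, finds a range of tolerances over which the clusters persist, and assembles them into a covering space. In section \ref{sec:surfaces} we argue instead as follows. For $k\geq1$, the $k$-th Fourier coefficient of the support function of $K_x$ is a section of $(T\Sigma)^{\otimes k}$, so it vanishes somewhere. Its modulus is constant up to $O(\delta)$, so it is $O(\delta)$ everywhere. By convexity it is also $O(k^{-2})$, and it remains to sum over $k$.

The view of these coefficients as sections of line bundles is not new. Burago, Ivanov and Tabachnikov \cite[Proposition 4.4]{BIT} use it in their proof of the planar Dvoretzky theorem, which follows the topological approach of Gromov and Milman \cite{Milman}. They need many coefficients to vanish at the same point, and hence a base of high dimension. Under our hypothesis different coefficients may vanish at different points, and a surface suffices.

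The geometric step in \cite{AF} builds an ellipsoid by induction on the dimension, using Stiefel--Whitney classes to select a hyperplane at each stage. In section \ref{sec:banach} we use neither induction nor topology. A chord through $o$, together with supporting hyperplanes at its ends, determines an affine reflection. If the chord passes near the centroid, this reflection nearly preserves every planar section containing the chord, hence nearly preserves $K$, and hence is nearly orthogonal. Such reflections can take any direction to any other. Recognizing an ellipsoid by its affine reflections is the idea behind Brunn's classical theorem on midpoints of parallel chords; see \cite{Soltan} for that theorem and its relation to planar sections.

For Theorem \ref{thm:norm}, a Gaussian average replaces the stable Jordan--von Neumann theorem of Passer \cite{Passer}, which is quoted in \cite{AF}.

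\section{Preliminaries}\label{sec:prelim}

The support function of a convex body $K$ is $h_K(\xi)=\max_{x\in K}\langle x,\xi\rangle$, which we regard as a function on the unit sphere. The bounds $r\leq h_K\leq r'$ are equivalent to $rB^n\subset K\subset r'B^n$. Constants implicit in $O(\cdot)$ are absolute.

We call $K\subset \R^n$ \emph{isotropic} if the uniform probability measure on $K$ has mean $0$ and covariance $\id$. A convex body with centroid $0$ is isotropic for exactly one scalar product, and this scalar product depends continuously on the body. It is a standard fact \cite[Theorem 4.1]{KLS} that an isotropic body lies between the centered balls of radii $\sqrt{(n+2)/n}$ and $\sqrt{n(n+2)}$. In particular,
\begin{equation}\label{eq:radii}
B^n\subset K\subset (n+1)B^n .
\end{equation}

The next lemma says that an affine map which nearly matches two isotropic bodies is nearly orthogonal. A statement of this kind also appears in \cite[Section 2]{AF}.

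\begin{Lemma}\label{lem:isotropic}
Let $K,L\subset\R^n$ be isotropic, and $0<\eta\leq1$. Suppose that the affine map $Tx=Ax+v$ satisfies $TL\subset(1+\eta)K$ and $\vol(TL)\geq\vol(K)$. Then $|v|\leq cn^2\eta$ and $\|AA^*-\id\|\leq cn^3\eta$.
\end{Lemma}

\begin{proof}
Put $M=(1+\eta)K\subset 4nB^n$. Each of $K$ and $TL$ fills a fraction at least $(1+\eta)^{-n}\geq1-n\eta$ of $M$. Hence the averages of a continuous function $f$ over $K$ and over $TL$ differ by at most $4n\eta\max_M|f|$. Taking $f=\langle \cdot,\xi\rangle$ and $f=\langle \cdot,\xi\rangle^2$ for a unit vector $\xi$, we get
\[
|\langle v,\xi\rangle|\leq 16n^2\eta,\qquad \bigl||A^*\xi|^2+\langle v,\xi\rangle^2-1\bigr|\leq 64n^3\eta .
\]
Finally $v\in M$, so that $|v|^2\leq4n|v|\leq 64n^3\eta$.
\end{proof}

\begin{Corollary}\label{cor:isotropic}
If $K,L\subset\R^2$ are isotropic and $d_{BM}(K,L)<1+\delta$ with $\delta\leq\frac14$, then $|h_K-h_{UL}|\leq c\delta$ for some $U\in\OO(2)$.
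\end{Corollary}

\begin{proof}
Let $K\subset TL\subset(1+\delta)K+z$, where $Tx=Ax+v$. Comparing support functions gives $\langle -z,\cdot\rangle\leq\delta h_K\leq3\delta$, so $|z|\leq3\delta$. By \eqref{eq:radii} we have $K\subset TL\subset(1+4\delta)K$. Thus $|h_K-h_{TL}|\leq12\delta$, and Lemma \ref{lem:isotropic} applies. In the polar decomposition $A=PU$ we have $\|P-\id\|\leq\|P^2-\id\|=\|AA^*-\id\|\leq c\delta$. Therefore $|Tx-Ux|\leq c\delta$ on $L$, and so $|h_{TL}-h_{UL}|\leq c\delta$.
\end{proof}

\section{Fields of convex bodies on a surface}\label{sec:surfaces}

\begin{proof}[Proof of Theorem \ref{thm:field}]
Passing to the orientation cover if necessary, we may assume that $\Sigma$ is oriented. Translate each $K_x$ so that its centroid is $0$, and give $T_x\Sigma$ the scalar product for which $K_x$ is isotropic. This makes $T\Sigma$ a Hermitian line bundle. By \eqref{eq:radii}, the support function $h_x$ of $K_x$ takes values in $[1,3]$. We will show that
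\begin{equation}\label{eq:round}
\max h_x\leq(1+c\sqrt\delta)\min h_x\qquad\text{for all }x\in\Sigma ,
\end{equation}
which implies the theorem. We may assume that $\delta\leq\frac14$.

For $k\geq0$ and a unit vector $v\in T_x\Sigma$, consider the Fourier coefficient
\[
a_k(v)=\frac1{2\pi}\int_0^{2\pi}h_x(e^{i\theta}v)\,e^{ik\theta}\,d\theta .
\]
Since $a_k(e^{i\phi}v)=e^{-ik\phi}a_k(v)$, the formula $s_k(x)=a_k(v)\,v^{\otimes k}$ defines a continuous section of the complex line bundle $(T\Sigma)^{\otimes k}$. For $k\geq1$ this bundle has Euler number $k\chi(\Sigma)\neq0$, so $s_k$ vanishes at some point $y_k$. The moduli of the Fourier coefficients of a real function are unchanged by rotations and reflections of the circle. Corollary \ref{cor:isotropic}, applied to $K_x$ and $K_{y_k}$, therefore gives
\[
|s_k(x)|\leq c\delta\qquad\text{for all }x\in\Sigma,\ k\geq1 .
\]

On the other hand, convexity of $K_x$ means that $h_x''+h_x$ is a non-negative measure on the circle. Its $k$-th Fourier coefficient is bounded in modulus by the zeroth one, that is, $(k^2-1)|s_k(x)|\leq s_0(x)\leq3$. So the Fourier series of $h_x$ converges absolutely, and with $N=\lceil\delta^{-1/2}\rceil$ we obtain
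\[
|h_x-s_0(x)|\leq2\sum_{k\geq1}|s_k(x)|\leq cN\delta+\sum_{k>N}\frac{6}{k^2-1}\leq c\sqrt\delta .
\]
As $h_x\geq1$, this proves \eqref{eq:round}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:finsler}]
We argue as in \cite{AF}. The centroids of the unit balls form a continuous vector field on $\Sigma$, which has a zero $y$. At that point no translation was made in the proof above, so \eqref{eq:round} gives $d_{BM}(T_y\Sigma,\ell_2^2)\leq1+c\sqrt\delta$. Every other tangent plane is within distance $1+\delta$ of $T_y\Sigma$.
\end{proof}

\section{From planar sections to the whole body}\label{sec:banach}

Any linear plane in $\R^n$, $n\geq3$, lies in a $3$-dimensional subspace. The linear planes of that subspace are the tangent planes $T_xS^2=x^\perp$ of its Euclidean unit sphere. If $0$ is interior to $K$, then $K_x=K\cap x^\perp$ is a continuous field of convex bodies on $S^2$. In this way the results of section \ref{sec:surfaces} apply to every planar section through $0$.

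\begin{proof}[Proof of Theorem \ref{thm:norm}]
Let $q(x)=\|x\|^2$. By Corollary \ref{cor:finsler}, each plane $E\subset V$ carries a quadratic form $Q_E$ with $Q_E\leq q\leq(1+\epsilon)Q_E$ on $E$, where $\epsilon=c\sqrt\delta$. In particular $q(-x)\leq cq(x)$. By John's theorem, the symmetric norm $\|x\|+\|{-x}\|$ is within a factor $\sqrt n$ of a Euclidean one. Hence there is a Euclidean norm with $|x|^2\leq q(x)\leq cn|x|^2$. Let $G$ be a standard Gaussian vector for this norm, and define a quadratic form on $V$ by
\[
Q(x)=\tfrac12\,\EE\bigl[q(G)\bigl(\langle G,x\rangle^2-|x|^2\bigr)\bigr].
\]

Fix $x$ with $|x|=1$, and write $G=gx+Y$, where $Y\perp x$ is independent of the standard normal variable $g$. For fixed $Y\neq0$, let $E$ be the span of $x$ and $Y$. Since $g^2-1$ is orthogonal to $1$ and to $g$, while $\EE[g^2(g^2-1)]=2$, we have
\[
\tfrac12\,\EE_g\bigl[Q_E(gx+Y)(g^2-1)\bigr]=Q_E(x).
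\]
Replace $Q_E$ by $q$ on both sides, using $|q-Q_E|\leq\epsilon q$, and then average over $Y$. This yields
\[
|Q(x)-q(x)|\leq\epsilon q(x)+\epsilon\,\EE\bigl[q(G)(g^2+1)\bigr]\leq cn^2\epsilon=:\eta .
\]
Thus the quadratic form $Q+\eta|\cdot|^2$ lies between $q$ and $(1+2\eta)q$, and $d_{BM}(V,\ell_2^n)\leq1+\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sections}]
After an affine change of coordinates $K$ is isotropic; the point $o$ need not be the origin. We may assume that $n^3\sqrt\epsilon$ is less than a small absolute constant, since otherwise the theorem follows from \eqref{eq:radii}.

For a unit vector $u$, let $R_u$ be the orthogonal reflection in $u^\perp$. Call $u$ \emph{admissible} if the line $\ell=o+\R u$ meets $\frac12B^n$. In that case $K\cap\ell$ is a chord $[a,b]$ with $|a-b|\geq1$. Choose supporting hyperplanes $H_a,H_b$ of $K$ at $a$ and $b$. They are transversal to $\ell$, because $\ell$ meets the interior of $K$. Let $R$ be the map that reflects each line parallel to $\ell$ about the midpoint of its intersections with $H_a$ and $H_b$. Writing $H_a,H_b$ as graphs over $u^\perp$, we see that
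\begin{equation}\label{eq:R}
Rx=R_ux+(\langle w,x\rangle+\tau)u
\end{equation}
for some $w\perp u$ and $\tau\in\R$. In particular, $R$ is affine and preserves volume.

\textit{Step 1: $R$ nearly preserves $K$.}
Let $E$ be a plane containing $\ell$; it is invariant under $R$. By assumption, there are affine coordinates $(s,t)$ on $E$ whose unit disc $D$ satisfies $D\subset K\cap E\subset(1+\epsilon)D+z$. Write $\|\cdot\|$ for the Euclidean norm of these coordinates. The inclusions force $\|z\|\leq\epsilon$, so
\[
D\subset K\cap E\subset(1+2\epsilon)D .
\]
Since $D\subset (n+1)B^n$, we also have
\begin{equation}\label{eq:compare}
|p-p'|\leq(n+1)\|p-p'\|\qquad\text{for }p,p'\in E .
\end{equation}
Rotate the coordinates so that $a=(s_0,t_0+r)$ and $b=(s_0,t_0-r)$ with $r>0$. By \eqref{eq:compare}, $r\geq\frac1{4n}$. Both $\|a\|$ and $\|b\|$ lie in $[1,1+2\epsilon]$, so $4rt_0=\|a\|^2-\|b\|^2=O(\epsilon)$, and $t_0=O(n\epsilon)=O(\sqrt\epsilon)$.

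Let $\nu_a$ be the outer unit normal of the line $H_a\cap E$ in these coordinates. As $D$ lies on its inner side, $a\cdot\nu_a\geq1$, whence $\|a-\nu_a\|^2\leq\|a\|^2-1=O(\epsilon)$. The same holds at $b$, and so
\[
\nu_a=(s_0,r)+O(\sqrt\epsilon),\qquad \nu_b=(s_0,-r)+O(\sqrt\epsilon).
\]
Recall that $\sqrt\epsilon$ is small compared with $r$. It follows that $H_a\cap E$ and $H_b\cap E$ are the graphs of affine functions $\alpha(s)$ and $\beta(s)$ with slopes $-s_0/r$ and $s_0/r$, up to an error $O(\sqrt\epsilon/r^2)$. Since $\alpha(s_0)+\beta(s_0)=2t_0$, we get $\alpha(s)+\beta(s)=O(n^2\sqrt\epsilon)$ for $|s|\leq2$.

Now $R(s,t)=(s,\alpha(s)+\beta(s)-t)$, and $D$ is symmetric under $(s,t)\mapsto(s,-t)$. So each point of $R(K\cap E)$ is within $\|\cdot\|$-distance $O(n^2\sqrt\epsilon)$ of $D\subset K$. The planes containing $\ell$ cover $\R^n$, and we conclude from \eqref{eq:compare} and \eqref{eq:radii} that
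\begin{equation}\label{eq:RK}
RK\subset K+\eta B^n\subset(1+\eta)K,\qquad \eta=cn^3\sqrt\epsilon\leq1 .
\end{equation}

\textit{Step 2: $R_u$ nearly preserves $K$.}
Let $A$ be the linear part of $R$. By \eqref{eq:R}, $A^*u=w-u$ and $(AA^*-\id)u=w+|w|^2u$. Lemma \ref{lem:isotropic} with $L=K$ and $T=R$ thus gives $|w|\leq cn^3\eta$ and $|\tau|\leq cn^2\eta$. Hence $|Rx-R_ux|\leq cn^4\eta$ on $K$, and \eqref{eq:RK} yields $R_uK\subset K+cn^4\eta B^n$. As $R_u$ is an involution, this means that
\begin{equation}\label{eq:invariance}
|h_K\circ R_u-h_K|\leq cn^7\sqrt\epsilon\qquad\text{for every admissible }u .
\end{equation}

\textit{Step 3: $h_K$ is nearly constant.}
Choose a unit vector $e$ with $o\in\R e$. Since $|o|\leq 2n$, every unit vector $u$ at angle at most $\frac1{4n}$ from $e$ is admissible. The product $R_uR_e$ rotates the span of $e$ and $u$ by twice that angle. Working in a plane containing $e$ and a given unit vector $\xi$, we can therefore take $e$ to $\xi$ by at most $cn$ admissible reflections. By \eqref{eq:invariance}, $|h_K(\xi)-h_K(e)|\leq cn^8\sqrt\epsilon$. Since $h_K\geq1$, we obtain
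\[
d_{BM}(K,B^n)\leq\frac{\max h_K}{\min h_K}\leq1+cn^8\sqrt\epsilon. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:field} puts every section of $K$ by a linear plane within distance $1+c\sqrt\delta$ of the disc. Now apply Theorem \ref{thm:sections} with $\epsilon=c\sqrt\delta$.
\end{proof}

\end{document}
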